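\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Intrinsic rigidity of Calabi-Yau skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonkonog and Varolgunes proved that the skeleton of a Giroux divisor complement in a symplectic Calabi-Yau manifold is super-rigid. We ask how much of this survives when a neighborhood of the skeleton is placed in a different Calabi-Yau manifold. We show that the skeleton stays heavy under every graded embedding. In dimension four, the skeleton of a smooth connected divisor stays superheavy under every embedding, and it determines the ambient smooth manifold.

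For divisors with crossings, super-rigidity depends on the embedding. It is already lost in a quartic surface. In every even dimension from eight on, we construct closed Calabi-Yau manifolds containing arbitrarily many disjoint copies of one skeleton, permuted by a symplectomorphism.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $M$ be a closed symplectic manifold. Following \cite{TV}, a compact subset is \emph{$SH$-visible} if its relative symplectic cohomology over the Novikov field is non-zero. It is \emph{$SH$-full} if no compact subset of its complement is $SH$-visible. These two notions coincide with the heaviness and superheaviness of Entov and Polterovich \cite{EP}, by \cite[Theorem 1.7]{MSV} and \cite[Corollary 1.3]{AD} respectively. We use the two sets of names interchangeably.

Suppose that $M$ is Calabi-Yau, meaning $c_1(M)=0$. Let $D=\bigcup D_i$ be a \emph{Giroux divisor}: a symplectic crossings divisor with $\sum w_i[D_i]$ a positive multiple of $PD[\omega]$ for some positive integers $w_i$. The main theorem of \cite{TV} says that the skeleton $K$ of a suitable Liouville structure on $M\setminus D$ is $SH$-full. Its proof starts at $D$ and moves inwards, so it uses the whole of $M$.

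The skeleton itself is a thin set, and the germ of $M$ along $K$ is determined by the Liouville manifold $M\setminus D$. This suggests a question. Is the rigidity a property of that germ, or of the particular compactification? The answer turns out to be different for heaviness and for superheaviness.

\subsection{Embeddings of skeleta}
By a skeleton we always mean that of a Liouville structure in the normal form of McLean, which is recalled in Section \ref{sec:vis}. A \emph{grading} of a Calabi-Yau manifold is a homotopy class of trivializations of its canonical bundle.

\begin{defin}
Let $K\subset M$ be a skeleton, and let $M'$ be a closed Calabi-Yau manifold of the same dimension. An \textbf{embedding of $K$} in $M'$ is a symplectic embedding $\iota\co U\to M'$ of some open neighborhood $U$ of $K$. It is \textbf{graded} if some grading of $M'$ pulls back to the restriction of some grading of $M$.
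\end{defin}

If $H^1(U;\bZ)=0$, every embedding is graded. No exactness is required, and nothing is assumed about the complement of $\iota(U)$.

\begin{thm}\label{thm:vis}
Let $K$ be the skeleton of a Giroux divisor in a closed Calabi-Yau manifold. For every graded embedding $\iota$ of $K$ in a closed Calabi-Yau manifold $M'$, the set $\iota(K)$ is $SH$-visible. In particular it is stably non-displaceable, and it meets every $SH$-full subset of $M'$.
\end{thm}

In the lowest interesting dimension, more is true.

\begin{thm}\label{thm:four}
Let $K$ be the skeleton of a smooth connected Giroux divisor in a closed Calabi-Yau four-manifold $M$. Let $\iota$ be any embedding of $K$ in a closed Calabi-Yau four-manifold $M'$. Then $\iota(K)$ is $SH$-full, and $M'$ is diffeomorphic to $M$.
\end{thm}

\begin{cor}
Under the assumptions of Theorem \ref{thm:four}, $\iota(K)$ meets every closed, oriented Lagrangian surface in $M'$ which bounds no non-constant holomorphic disks for some compatible almost complex structure.
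\end{cor}

\begin{proof}
Any compact domain with such a surface in its interior is $SH$-visible, by \cite[Theorem 1.2(6)]{TV}.
\end{proof}

\subsection{Loss of super-rigidity}
The theorem of \cite{TV} allows crossings, but Theorem \ref{thm:four} cannot.

\begin{thm}\label{thm:quartic}
There is a Giroux divisor with two components in a projective K3 surface whose skeleton has a graded embedding in a smooth quartic surface, with image disjoint from a Lagrangian sphere. The image is $SH$-visible and not $SH$-full.
\end{thm}

In higher dimensions even non-displaceability by symplectomorphisms can be lost.

\begin{thm}\label{thm:copies}
Let $M_1$ be a projective Calabi-Yau manifold, possibly a point, and let $M=M_1\times T^8$. There is a Giroux divisor in $M$ whose skeleton $K$ has the following property. For every $N\geq 1$ there is a closed Calabi-Yau manifold $M'$ with $N$ graded embeddings of $K$, whose images are pairwise disjoint and are cyclically permuted by a symplectomorphism of $M'$.

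Each of these copies is $SH$-visible. For $N\geq 2$, none of them is $SH$-full.
\end{thm}

\begin{rem}
The proofs draw on earlier work as follows.
\begin{itemize}
\item Index arguments for heaviness of Liouville domains appear in Sun's paper \cite{Sun}. Lemma \ref{lem:heavy} is a simple criterion of that kind.
\item Lemma \ref{lem:tube} is in the spirit of Ishikawa \cite{Ish} and of the collar invariance in \cite{TV}.
\item Controlling Calabi-Yau caps in dimension four by gluing and then appealing to the classification of closed manifolds is the method of Li, Mak and Yasui \cite{LMY}.
\item Theorem \ref{thm:quartic} uses the classical comparison between resolving and smoothing a node.
\item Flat torus bundles over surfaces are used by Wu \cite{Wu} to construct aspherical symplectic manifolds of positive first Chern degree. Theorem \ref{thm:copies} tunes bundles of this type so that $c_1$ vanishes while some handles carry no holonomy.
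\end{itemize}
\end{rem}

\begin{rem}
We should say plainly where this paper falls short. Its results complement those of \cite{TV}; they do not supersede them, and the arguments are short. We do not decide whether Theorem \ref{thm:four} holds for smooth divisors in dimension six or more, nor whether disjoint copies as in Theorem \ref{thm:copies} exist in dimension six. We also make no progress on the larger problems nearby, such as the conjecture, recalled in \cite{JK}, that every closed symplectically aspherical manifold has infinite spectral diameter.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:deg} contains two estimates for spectral invariants, both obtained by looking at degrees. We prove Theorem \ref{thm:vis} in Section \ref{sec:vis} and Theorem \ref{thm:four} in Section \ref{sec:four}. The examples are constructed in Section \ref{sec:ex}.

\subsection*{Convention}
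Closed manifolds are connected, and the ambient dimension is $2n$. Floer theory is cohomological, uses contractible orbits, and follows the conventions of \cite{MSV}. Circle actions have period one.

\section{Degrees and spectral invariants}\label{sec:deg}
In this section $M$ is any closed Calabi-Yau manifold with a chosen grading.

\subsection{Reminder on spectral invariants}
The Floer complex of a non-degenerate Hamiltonian $H$ is $\bZ$-graded, with the Novikov parameter in degree zero. For a $C^2$-small Morse function the degree is the Morse index. The differential increases action, and the action of a chain is the least action of its terms.

Write $c(H)$ for the largest action of a cocycle representing the unit. We use the following standard facts, for which see \cite[Section 2]{MSV} and \cite{Ush}.
\begin{itemize}
\item The function $c$ is monotone and $1$-Lipschitz in the uniform norm, and $c(H+a)=c(H)+a$ for constants $a$. Also $c(0)=0$.
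\item If $H$ is non-degenerate, $c(H)$ is the action of a capped orbit of degree zero.
\item A compact set $K$ is heavy if and only if $c(H)\leq\max_K H$ for all $H\in C^\infty(M)$.
\end{itemize}

\subsection{Mean degree}
The grading assigns a mean index \cite{SZ} to the linearized flow along any one-periodic orbit $x$, degenerate or not. We shift it by $n$, choose its sign to match the degree, and call the result the \emph{mean degree} $m(x)$. It depends continuously on the linearized flow, and
\begin{equation}\label{eq:mean}
|\deg x-m(x)|\leq n
\end{equation}
for non-degenerate $x$. A path of unipotent maps has $m=n$. The origin of $\bC^n$, as an orbit of $\sigma\pi|z_1|^2$, has $m=n-2\sigma$.

\begin{lem}\label{lem:index}
Let $V\subset M$ be a connected open set with commuting Hamiltonian circle actions, whose moment maps are $r_1,\dots,r_k$. Assume that they have a common fixed point in $V$, at which each of them acts with one weight equal to $1$ and the others zero.

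Let $x$ be a one-periodic orbit of $H$ near which $H=F(r_1,\dots,r_k)$. Assume that the numbers $\sigma_i=\partial_iF$, evaluated along $x$, are integers. Then
$$m(x)=n-2\sum_i\sigma_i.$$
\end{lem}

\begin{proof}
Near $x$ the flow of $H$ is $\psi^t\circ\chi^t$. Here $\psi^t$ is the loop generated by $\sum\sigma_ir_i$, and $\chi^t$ is generated by $F-\sum\sigma_ir_i$.

The flow $\chi^t$ fixes $x(0)$, and its derivative there is $1+tQ$ with
$$Q=\sum_{i,j}\partial_i\partial_jF\; X_{r_i}\otimes dr_j.$$
The $r_i$ commute, so $Q^2=0$. Hence $m(x)-n$ is the contribution of the loop $d\psi^t$.

The Maslov number of $d\psi^t$ with respect to the grading is defined at each point of $V$ and is locally constant. We may therefore compute it at the common fixed point, where it contributes $-2\sum\sigma_i$.
\end{proof}

\subsection{Two estimates}

\begin{lem}\label{lem:heavy}
Let $H\geq 0$ vanish on a non-empty open set. If every contractible one-periodic orbit of $H$ has $m\geq n$, then $c(H)=0$.
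\end{lem}

\begin{proof}
Monotonicity gives $c(H)\geq 0$.

Subtract a small bump function supported where $H$ vanishes. Then make a much smaller generic time-dependent perturbation away from the peak $y$ of the bump. We get a non-degenerate $H'$, as $C^2$-close to $H$ as we like, which attains its minimum only at $y$. Near $y$ it is time-independent with small positive Hessian, so $\deg y=0$.

As $H'\to H$, orbits of $H'$ subconverge to orbits of $H$ together with their linearized flows. So we can assume that every contractible orbit of $H'$ has $m>n-1$. By \eqref{eq:mean} the Floer complex of $H'$ vanishes in degree $-1$. Thus the unit has a unique representative in degree zero.

Construct this representative by the PSS map, using the monotone homotopy
$$\min H'+\beta(s)(H'-\min H')$$
for a cutoff function $\beta$. The energy of a solution asymptotic to a capped orbit is its action minus $\min H'$. For $y$ with its trivial capping the energy is zero, so the constant map is the only solution. It is regular because the Hessian is small and positive.

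Therefore $y$, with its trivial capping, occurs in the representative with coefficient $\pm1$. This gives $c(H')\leq\min H'$, and we let $H'\to H$.
\end{proof}

\begin{defin}
A \textbf{tube} is a connected open set $N\subset M$ with a Hamiltonian circle action as follows. The moment map $r\co N\to[0,a)$ is proper. The set $S=r^{-1}(0)$ is a non-empty symplectic submanifold of codimension two, fixed by the action and with normal weight $1$. The action is free on $N\setminus S$.
\end{defin}

\begin{lem}\label{lem:tube}
A compact subset of a tube is not heavy.
\end{lem}

\begin{proof}
Let the subset lie in $\{r\leq b\}$, and put $\delta=(a-b)/2$. Fix $A>na$. Choose a non-decreasing smooth function $f$, equal to $-A$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. Define
$$H_s=f(r-s),\qquad -\delta\leq s\leq b,$$
extended by zero outside $N$. Then $H_{-\delta}=0$, and $H_b=-A$ on the subset. It is enough to show that $c(H_b)\geq-na$.

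For a one-periodic orbit $x$ of $H_s$, let $\sigma\geq0$ be the value of $f'(r-s)$ on it, with $\sigma=0$ outside $N$. Then
\begin{equation}\label{eq:slide}
m(x)=n-2\sigma,\qquad \partial_sH_s=-\sigma\ \text{ along }x.
\end{equation}
On $N\setminus S$ the number $\sigma$ is an integer, and the first formula is Lemma \ref{lem:index}. On $S$ the linearized flow rotates the normal line at speed $\sigma$. Outside $N$ the linearized flow is trivial.

Fix $\eta>0$. Perturb the family slightly to a family $H_s'$ which is non-degenerate for all but finitely many $s$. By compactness, \eqref{eq:mean} and \eqref{eq:slide}, we can arrange that every degree zero orbit $x$ of every non-degenerate $H'_s$ satisfies
$$\int_0^1\partial_sH'_s(t,x(t))\,dt\geq-n-\eta.$$

Over an interval of non-degenerate parameters, the capped orbits of degree zero form countably many smooth families. The integral above is the derivative of the action along such a family. The graph of the Lipschitz function $s\mapsto c(H'_s)$ is covered by the graphs of these actions. Hence at almost every $s$ its derivative equals the derivative of one of them, and so it is at least $-n-\eta$.

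Integrate over $[-\delta,b]$, and let the perturbation and $\eta$ tend to zero. We obtain $c(H_b)\geq-n(b+\delta)\geq-na$.
\end{proof}

\section{Visibility is intrinsic}\label{sec:vis}

\subsection{The Liouville structure}
We recall the normal form near $D$. It is due to McLean \cite{Mc12,Mc20}, and it is the source of the Liouville structures in \cite{TV}. For the formulation below see \cite[Sections 2 and 4]{BSV}. After an isotopy the components of $D$ meet orthogonally, and one has the following data.
\begin{itemize}
\item There are neighborhoods $U_i$ of $D_i$, with Hamiltonian circle actions which rotate the normal bundle of $D_i$ with weight $1$. Call their moment maps $r_i$.
\item On $U_I=\bigcap_{i\in I}U_i$ the actions with $i\in I$ are all defined and commute. The resulting torus acts freely on $U_I\setminus D$, and every component of $U_I$ meets $\bigcap_{i\in I}D_i$.
\item There is a Liouville domain $W\subset M\setminus D$ with $\partial W\subset\bigcup U_i$. Let $\rho$ be its radial coordinate, which is $1$ on $\partial W$ and is scaled by $e^t$ under the Liouville flow. Near each point of $\partial W$, $\rho$ is a function of those $r_i$ which are defined there, and it is non-increasing in each of them.
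\end{itemize}
Write $W_\epsilon$ for the image of $W$ under the Liouville flow for time $\log\epsilon$. The skeleton is $K=\bigcap_{\epsilon>0}W_\epsilon$. When $D$ is smooth there is a single moment map $r$, and $\rho$ is an affine function of $r$. In that case the Reeb flow on each $\partial W_\epsilon$ is a free circle action, up to scaling time.

\begin{lem}\label{lem:radial}
Let $h$ be a non-decreasing smooth function which is constant near $0$. With respect to any grading of $M$, every one-periodic orbit of $h(\rho)$ in $W$ has $m\geq n$.
\end{lem}

\begin{proof}
Where the Hamiltonian is locally constant we have $m=n$. Any other orbit lies on some $\partial W_\epsilon$. The Liouville flow conjugates it to an orbit of $\epsilon^{-1}h(\epsilon\rho)$ on $\partial W$. This conjugation is through an isotopy of conformally symplectic maps, so it preserves the mean degree.

Near the new orbit the Hamiltonian is $F(r_i: i\in I)$ with all $\partial_iF\leq0$. The torus acts freely there and the orbit closes up, so the $\partial_iF$ are integers. Now apply Lemma \ref{lem:index}.
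\end{proof}

\subsection{Proof of Theorem \ref{thm:vis}}
Let $G\in C^\infty(M')$ and $\eta>0$. Choose $\epsilon$ so small that $W_\epsilon\subset U$ and
$$G\leq\max_{\iota(K)}G+\eta\quad\text{on }\iota(W_\epsilon).$$
Take a non-decreasing $h$ which is zero on $[0,\epsilon/3]$ and equal to a large constant $A$ on $[2\epsilon/3,\infty)$. Define $H$ on $M'$ to be $h(\rho)\circ\iota^{-1}$ on $\iota(W_\epsilon)$ and $A$ elsewhere. For $A$ large,
$$G\leq\max_{\iota(K)}G+\eta+H\quad\text{on }M'.$$

The embedding is graded, so the mean degrees of orbits inside $\iota(W_\epsilon)$ can be computed in $M$. By Lemma \ref{lem:radial} they are at least $n$. All other orbits are constant and have $m=n$. Lemma \ref{lem:heavy}, applied in $M'$, gives $c(H)=0$.

It follows that $c(G)\leq\max_{\iota(K)}G+\eta$ for every $\eta>0$. So $\iota(K)$ is heavy, and hence $SH$-visible. The last two assertions are properties of all $SH$-visible sets \cite{TV}. \qed

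\section{Smooth divisors in dimension four}\label{sec:four}
We prove Theorem \ref{thm:four}. Let $g$ be the genus of $D$. Since $[D]$ is a positive multiple of $PD[\omega]$, adjunction gives $d:=D\cdot D=2g-2>0$.

Fix $\epsilon$ with $W_\epsilon\subset U$, and consider the cap
$$C=M'\setminus\operatorname{int}\iota(W_\epsilon).$$
A neighborhood of $\partial C$ has a free Hamiltonian circle action whose orbits on $\partial C$ are the characteristics. Collapsing these orbits is a symplectic cut. It produces a closed symplectic four-manifold $(X,\omega_X)$ containing a symplectic surface $S$ of genus $g$, with
$$S\cdot S=-d,\qquad X\setminus S\cong\operatorname{int}C.$$

\subsection{The cut is ruled}

\begin{lem}\label{lem:ruled}
There is a fibration $\pi\co X\to S$ by symplectic spheres, each of which meets $S$ once, transversely and positively.
\end{lem}

\begin{proof}
The class $c_1(X)$ vanishes on $X\setminus S$, so over $\bR$ it is a multiple of $PD[S]$. By adjunction $c_1(X)\cdot S=2-2g-d=-2d$. Therefore
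$$c_1(X)=2\,PD[S].$$
In particular $c_1(X)\cdot[\omega_X]>0$. A closed symplectic four-manifold with this property is a blow-up of a rational or ruled surface \cite{Liu,OO}.

An exceptional sphere $E$ would satisfy $1=c_1\cdot E=2\,S\cdot E$. So $X$ is minimal. Since $c_1^2=-4d=8(1-g)<0$, it is ruled over a surface of genus $g\geq2$. The fiber class $F$ has $c_1\cdot F=2$, whence $S\cdot F=1$.

Choose a tame almost complex structure for which $S$ is holomorphic. The class $F$ generates the spherical homology of $X$, so holomorphic spheres in this class cannot degenerate. They are the fibers of a fibration of $X$ \cite{McD}. Positivity of intersections gives the last claim.
\end{proof}

\subsection{The cap is a tube}

\begin{lem}\label{lem:cap}
The open set $\operatorname{int}C\subset M'$ is a tube.
\end{lem}

\begin{proof}
Let $X_0=\bP(L\oplus\bC)$, where $L$ is a line bundle of degree $d$ over $S$. It has a circle action with two fixed sections, $S_0$ of square $-d$ and $S_1$ of square $d$. There is an invariant symplectic form $\omega_0$ giving $S_0$ and the fiber the areas $\omega_X(S)$ and $\omega_X(F)$. Indeed, the only constraint is that the area $\omega_X(S)+d\,\omega_X(F)$ of $S_1$ be positive. The complement $X_0\setminus S_0$ is a tube around $S_1$.

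An oriented sphere bundle with a section is determined by the square of the section. By Lemma \ref{lem:ruled} we can therefore identify $(X,S)$ with $(X_0,S_0)$ smoothly, preserving fibers and orientations. The forms $\omega_X$ and $\omega_0$ are then cohomologous, and both are positive on the fibers and on $S$.

Let $\sigma$ be a positive area form on the base. For every $s\geq0$ the forms $\omega_X+s\pi^*\sigma$ and $\omega_0+s\pi^*\sigma$ are symplectic. For $s$ large, so is the segment joining them. This is a deformation from $\omega_X$ to $\omega_0$ through forms which are non-degenerate on $S$.

We now use relative inflation \cite[Theorem 1.2.12]{MO}. On a rational or ruled four-manifold, a deformation between cohomologous forms which is non-degenerate on an embedded surface can be replaced by a path of cohomologous forms with the same property. Moser's argument then gives a symplectomorphism $(X,S,\omega_X)\cong(X_0,S_0,\omega_0)$.
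\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
A compact subset of $M'\setminus\iota(K)$ misses $\iota(W_\epsilon)$ for small $\epsilon$. By Lemma \ref{lem:cap} it lies in a tube, and by Lemma \ref{lem:tube} it is not $SH$-visible. So $\iota(K)$ is $SH$-full.

By Lemma \ref{lem:ruled}, $C$ is the disk bundle associated with the circle bundle $\partial W_\epsilon\to S$, and the boundaries of the disks are the Reeb orbits. The same description applies to $M\setminus\operatorname{int}W_\epsilon$. Hence $M'$ is diffeomorphic to $M$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A nodal quartic}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Let $M_0\subset\bP^3$ be a quartic with a single node $p$, and let $D_0$ be a general plane section through $p$. Let $M\to M_0$ be the minimal resolution, with exceptional curve $E$. The proper transform $B$ of $D_0$ is smooth and meets $E$ transversely in two points.

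The hyperplane class pulls back to $B+E$. So $aB+(a-1)E$ is ample for large $a$, and $D=B\cup E$ is a Giroux divisor for a K\"ahler form in this class. Its complement is the smooth affine surface
$$Y=M\setminus D=M_0\setminus D_0\subset\bC^3.$$
The classes of $B$ and $E$ are linearly independent and $H^1(M;\bZ)=0$. Hence $H^1(W;\bZ)=H^1(Y;\bZ)=0$, and every embedding of $\operatorname{int}W_\epsilon$ is graded.

The completion of $W$ is symplectomorphic to the Liouville manifold canonically attached to the affine variety $Y$; see \cite{Mc12} and \cite[Section 4b]{Sei}. By \cite{EG} the latter can be computed from any exhausting strictly plurisubharmonic function with compact critical set. We use $\log(1+|z|^2)$, whose K\"ahler form is the Fubini-Study form. A large sublevel set $V\subset Y$ is then a Liouville domain, and $W$ embeds symplectically in its completion.

The negative Liouville flow of this completion moves the image of $W$ into $V$, and multiplies the form by some small $\epsilon$. Since $(W,\epsilon\omega)\cong(W_\epsilon,\omega)$, we have embedded $W_\epsilon$ in $V\subset M_0\setminus\{p\}$.

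Put $M_0$ in a general pencil of quartics $M_t$. For small $t\neq0$, symplectic parallel transport embeds the compact set $V$ in $M_t$, away from a fixed ball around $p$. That ball contains the vanishing cycle, which is a Lagrangian sphere. This sphere has zero Maslov class in a four-manifold, so it bounds no non-constant holomorphic disks for a generic almost complex structure. By \cite[Theorem 1.2(6)]{TV} its compact neighborhoods are $SH$-visible.

So the image of $K$ is not $SH$-full. It is $SH$-visible by Theorem \ref{thm:vis}.
\end{proof}

\subsection{Flat bundles with spare handles}
A representation $\pi_1(\Sigma)\to Sp(6,\bZ)$ of the fundamental group of a closed oriented surface defines a flat symplectic vector bundle $\mathcal V$ over $\Sigma$.

\begin{lem}\label{lem:flat}
There is such a bundle over a surface of some genus $g\geq13$, with $\langle c_1(\mathcal V),[\Sigma]\rangle=2g-2$, whose holonomy is trivial on a one-holed torus $T^\circ\subset\Sigma$.
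\end{lem}

\begin{proof}
Let $z$ generate the kernel of $\widetilde{Sp}(6,\bR)\to Sp(6,\bR)$. Suppose that $z^k$ is a product of $g_0$ commutators of elements lying over $Sp(6,\bZ)$. This relation defines a flat bundle over the surface of genus $g_0$ whose first Chern number is $\pm k$ \cite{Mil}. Reversing the orientation of the surface changes the sign. We will find such a relation with $g_0=12$ and $k=24j$ for an odd integer $j$.

The matrices
$$a=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad b=\begin{pmatrix}1&1\\1&2\end{pmatrix}$$
have commutator $\left(\begin{smallmatrix}-7&6\\-6&5\end{smallmatrix}\right)$. After conjugating in $SL(2,\bZ)$, this becomes $-u$ with $u=\left(\begin{smallmatrix}1&-6\\0&1\end{smallmatrix}\right)$.

Let $\zeta$ generate the center of $\widetilde{SL}(2,\bR)$. It lies over $-1$, and $\zeta^2$ generates $\pi_1(SL(2,\bR))$. Let $\hat u$ be the lift of $u$ along its unipotent one-parameter subgroup. For any lifts $\tilde a,\tilde b$ we have $[\tilde a,\tilde b]=\zeta^j\hat u$ with $j$ odd. Therefore
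\begin{equation}\label{eq:comm}
[\tilde a,\tilde b]^{16}=(\zeta^2)^{8j}\,\hat u^{16}.
\end{equation}
In a free group, $[a,b]^k$ is a product of $\lfloor k/2\rfloor+1$ commutators \cite{Cul}. So the left side is a product of $9$ commutators of words in $\tilde a$ and $\tilde b$.

For a symmetric $3\times3$ matrix $P$, let $\nu(P)\in\widetilde{Sp}(6,\bR)$ be the lift of $\left(\begin{smallmatrix}I&P\\0&I\end{smallmatrix}\right)$ along its one-parameter subgroup. The diagonal embedding $SL(2,\bR)\to Sp(6,\bR)$ is multiplication by $3$ on fundamental groups. With the appropriate choice of the generator $z$, it takes the right side of \eqref{eq:comm} to
$$z^{24j}\,\nu(-96I).$$

Embed $SL(3,\bZ)$ in $Sp(6,\bZ)$ by $h\mapsto\operatorname{diag}(h,h^{-T})$. For any lift $\tilde h$,
$$[\tilde h,\nu(P)]=\nu(hPh^T-P).$$
Taking $h=I+E_{12}$ and $P=48(E_{12}+E_{21})$ gives $\nu(96E_{11})$. Permuting the indices, we see that $\nu(96I)$ is a product of $3$ commutators. Hence $z^{24j}$ is a product of $12$ commutators of elements lying over $Sp(6,\bZ)$.

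Orient the resulting surface of genus $12$ so that the Chern number is $24|j|$. Add handles with trivial holonomy until the genus is $g=12|j|+1$. This adds at least one handle and does not change the Chern number, which is now $2g-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:copies}}
Write $M=M_1\times T^2\times T^6$. Give the tori their standard forms, and give $M_1$ a K\"ahler form dual to a smooth ample divisor $D_1$. Let $D$ be the union of the preimage of $D_1$ and the preimages of the origin under the projections to the four two-torus factors. This is a Giroux divisor with orthogonal components.

Its skeleton $K$ is compact and misses $M_1\times\{0\}\times T^6$. So $K$ lies in the interior of
$$M_1\times T^\circ\times T^6,$$
where $T^\circ$ is the complement of a small open disk around $0\in T^2$.

Take $\Sigma$ and $\mathcal V$ from Lemma \ref{lem:flat}, and identify $T^\circ$ with a handle on which the holonomy is trivial. Extend the area form of $T^\circ$ to an area form on $\Sigma$. The product form on $\widetilde\Sigma\times T^6$ descends to the flat torus bundle
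$$q\co E=(\widetilde\Sigma\times T^6)/\pi_1(\Sigma)\longrightarrow\Sigma.$$
We have $TE=q^*(T\Sigma\oplus\mathcal V)$. The bundle $T\Sigma\oplus\mathcal V$ has Chern number $(2-2g)+(2g-2)=0$, so $E$ is Calabi-Yau. Over the handle, $E$ is the symplectic product $T^\circ\times T^6$. This defines an embedding of $K$ in $M_1\times E$.

Next we check that this embedding is graded. Trivialize $\det(T\Sigma\oplus\mathcal V)$ over $\Sigma$. Over $T^\circ$ this trivialization differs from the constant one of $T^2\times T^6$ by a class in $H^1(T^\circ;\bZ)$. That class extends to $\Sigma$, so we can change the trivialization to make the two agree. Use the same grading of $M_1$ on both sides.

Finally, choose a surjection $\pi_1(\Sigma)\to\bZ/N$ which vanishes on $\pi_1(T^\circ)$. This is possible because $g\geq2$. Let $E_N\to E$ be the corresponding cover, and put $M'=M_1\times E_N$. It is closed and Calabi-Yau. The embedding lifts to $N$ graded embeddings with disjoint images, and a generating deck transformation permutes them cyclically.

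Each image of $K$ is $SH$-visible by Theorem \ref{thm:vis}. If $N\geq2$, each is disjoint from another $SH$-visible set, and so is not $SH$-full. \qed

\end{document}
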